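# Surface magnetization of aperiodic Ising systems: the bond and site problems for an arbitrary position of the surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study layered two-dimensional Ising models, in the extreme anisotropic limit, whose couplings are a finite-range function of a substitution sequence. The surface may be placed at any layer. For every primitive substitution, the surface magnetization averaged over this position keeps the exponent 1/2 if and only if the cumulated fluctuations of the couplings are bounded. Exact exponents are derived for the mean and other moments in three classes, which together contain all two-letter bond and site problems. For relevant modulations the exponents are not fixed by the substitution matrix. They involve the fractal dimension of a set of minima and, in the site problem, may vary continuously. The relation $x_s=1-\omega$ proposed by Iglói, Karevski and Rieger and the scaling law $\beta_s=\nu x_s$ both fail in general.

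## 1. Introduction

Since the discovery of quasicrystals (Shechtman *et al* 1984), aperiodic order has served as a deterministic alternative to randomness in the study of phase transitions. Luck (1993) adapted the Harris (1974) criterion to such systems. If the cumulated fluctuations of the couplings in a layered Ising model grow as $L^\omega$, the modulation is irrelevant for $\omega<0$, marginal for $\omega=0$ and relevant for $\omega>0$.

The surface magnetization was computed for particular sequences of bonds by Turban *et al* (1994a) and by Iglói and Turban (1994). Turban *et al* (1994b), referred to below as TBB, introduced the *site problem*, in which a coupling depends on the two layers it joins. They extended the criterion by means of a substitution matrix for pairs, and found continuously varying exponents for the period-doubling and Thue–Morse sequences. Exact renormalization (Iglói *et al* 1997, Hermisson *et al* 1997) later gave the surface exponent for marginal substitutions on any number of letters (Hermisson and Grimm 1998).

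These exponents refer to a special surface, placed at an end of the self-similar sequence. Turban and Berche (1993) examined other positions in the Thue–Morse bond problem, where only the amplitude changes. For relevant sequences, Iglói *et al* (1998a, b) averaged over all positions. They showed that the mean critical magnetization of the Rudin–Shapiro chain decays with the size as $L^{-x_s}$, with $x_s=1/2$. They argued that $x_s=1-\omega$ for all relevant sequences. They also obtained a correlation length exponent $4/3$ for Rudin–Shapiro, which by the usual scaling law would give $\beta_s=2/3$.

In the present work the position of the surface is arbitrary and the couplings may depend on any finite number of layers. We prove a relevance criterion for all primitive substitutions, and we obtain the exact exponent of the mean surface magnetization for every two-letter problem. For a relevant two-letter bond problem it is

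$$\beta_s=\min\left\{1,\ \frac{1-d}{1-\omega}+\frac d2\right\},\tag{1.1}$$

where $d$ is the dimension of the set on which the cumulated deviation of the couplings is minimal. The same formula applies to the Rudin–Shapiro sequence and gives $\beta_s=1$.

Section 2 defines the model and gives a sum rule. Section 3 classifies the substitutions and section 4 proves the criterion. Marginal and relevant modulations are solved in sections 5 and 6. Examples follow in sections 7 and 8, and the last section summarizes the results.

## 2. Hamiltonian and surface magnetization

In the extreme anisotropic limit the layered model is described by the quantum chain

$$\mathcal H=-\frac12\sum_{k}\left[h_k\sigma_k^z+J_k\sigma_k^x\sigma_{k+1}^x\right],\qquad \lambda_k=J_k/h_k>0 .\tag{2.1}$$

We write $\ln\lambda_k=t+\delta_k$, where $\delta_k$ has zero mean. The critical point is $t=0$ (Pfeuty 1979), and we take $t>0$ small. Let

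$$\Delta_j=\sum_{0\le i<j}\delta_i,\qquad w_j=e^{-2\Delta_j}.$$

If the layers before $k$ are removed, the magnetization of the new surface is given by the formula of Peschel (1984):

$$m_k^{-2}=1+\sum_{j>k}\prod_{i=k}^{j-1}\lambda_i^{-2}=\sum_{j\ge k}\frac{w_j}{w_k}\,e^{-2t(j-k)} .\tag{2.2}$$

For the sequences considered here, $\Delta_{k+L}-\Delta_k=o(L)$ uniformly in $k$, and every finite word has a frequency. Hence the series converges uniformly and averages over $k$, written $\langle\cdot\rangle$, exist. We define

$$\langle m^q\rangle=t^{\beta(q)+o(1)},$$

so that $\beta(1)$ is the exponent of the mean surface magnetization.

Below, $c$ and $C$ are positive constants and $\eta<1$. They may depend on $q$, on the substitution and on the modulation, but not on $t$, on the site or on the scale. The sign $\asymp$ means equality up to constant factors, and $\lesssim$ means inequality up to a power of $\ln(1/t)$.

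With $T_k=\sum_{j\ge k}w_je^{-2tj}$, equation (2.2) reads $1-m_k^2=T_{k+1}/T_k$. Since $\ln T_k=-2tk+o(k)$, we obtain the sum rule

$$\langle-\ln(1-m^2)\rangle=2t .\tag{2.3}$$

This is a discrete form of an argument used by Molchan (1999). As $m_k$ stays away from 1, it gives $\langle m^2\rangle\asymp t$, and therefore

$$ct\le\langle m^q\rangle\le(2t)^{q/2}\qquad(0<q\le2).\tag{2.4}$$

## 3. Substitution matrix for the bond and site problems

Let $\mathcal S$ be a primitive substitution. Its matrix $M_{ab}$ counts the letters $b$ in $\mathcal S(a)$ and has leading eigenvalue $\Lambda>1$. We replace $\mathcal S$ by a power whenever convenient, and take a fixed point $x=x_0x_1\dots$

Let $\delta_k$ be a function of $x_k,\dots,x_{k+R-1}$. The bond problem is $R=1$ and the site problem is $R=2$. The substitution induced on the occurring words of length $R$ is primitive and has the same $\Lambda$ (Queffélec 1987). Taking these words as letters, we may assume $\delta_k=f(x_k)$. Functions of letters are extended additively to words, and we put $f_n(a)=f(\mathcal S^n(a))$.

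The decomposition $x=\mathcal S^n(x_0)\mathcal S^n(x_1)\dots$ divides the chain into *tiles* of level $n$. A tile $\mathcal S^n(a)$ is said to have type $a$. Its length is $\asymp\Lambda^n$ and it occurs with density $\asymp\Lambda^{-n}$.

Draw an edge $e:a\to b$ for each occurrence of $b$ in $\mathcal S(a)$. Let $\pi_e$ be the prefix preceding that occurrence, and write $f[e]=f(\pi_e)$. The sites $j$ of a tile of type $a$, level $n$ and first site $j_0$ correspond to the paths $e_{n-1},\dots,e_0$ starting from $a$, and

$$\Delta_j-\Delta_{j_0}=\sum_{i<n}f_i[e_i]\tag{3.1}$$

(Dumont and Thomas 1989). An interval of length $L$ is a union of boundedly many tiles of each level up to $\log_\Lambda L+C$. Hence

$$|\Delta_{k+L}-\Delta_k|\le C\sum_{i\le\log_\Lambda L+C}\|f_i\| .\tag{3.2}$$

Exact exponents will be obtained when, for some power of $\mathcal S$, one of the following holds with $g\ne0$.

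| Class | Behaviour of $f_n$ | Bound (3.2) |
|---|---|---|
| I | bounded | $O(\ln L)$ |
| II | $ng+u+O(\eta^n)$ | $O(\ln^2L)$ |
| III | $\theta^ng+u+O(\eta^n)$, $1<\theta<\Lambda$ | $O(L^\omega)$, $\omega=\log_\Lambda\theta$ |

*Every two-letter problem of finite range belongs to one of these classes.* For large $n$, $f_n$ depends only on two successive original letters $x,x'$, which we code by $\pm1$. It then evolves under the pair matrix of TBB. The functions of $x$ alone form an invariant subspace, with distinct eigenvalues $\Lambda$ and $\Lambda_2$.

Modulo this subspace, $x'$ is mapped to the first letter of $\mathcal S(x')$. The product $xx'$ is mapped to that letter times the last letter of $\mathcal S(x)$. Each of these two letters is either constant or $\pm$ its argument, and in all cases the induced $2\times2$ matrix obeys $Q^3=Q$.

Thus the other eigenvalues are $0$ or $\pm1$, as TBB found. A non-trivial Jordan block has size two and requires $\Lambda_2\in\{0,\pm1\}$. The component along $\Lambda$ vanishes because $f$ has zero mean. Passing to $\mathcal S^2$ proves the claim.

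## 4. Relevance–irrelevance criterion

In this section $\mathcal S$ is any primitive substitution. Let $0<q\le2$ and $s=q/2$. For weights $v_j\ge0$ on a set $I$ of sites, define the participation sum

$$Y(I,v)=\frac{\sum_{j\in I}v_j^s}{\left(\sum_{j\in I}v_j\right)^s}\ge1 .$$

For a tile of type $a$ and level $n$, with $v=w$, it equals

$$Y_a(n)=\frac{Z_a^{(n)}(q)}{Z_a^{(n)}(2)^s},\qquad Z_a^{(n)}(q)=\sum_{j\in\text{tile}}e^{-q(\Delta_j-\Delta_{j_0})}.\tag{4.1}$$

Let $T_k=\sum_{j\ge k}v_j$, and let $I$ be an interval on which $\lfloor\ln T_k\rfloor$ is constant. Then $\sum_{j\in I}v_j\le eT_k$ for all $k\in I$. Cutting $I$ into tiles $\tau$ and omitting those of zero weight, we get

$$\sum_{k\in I}(v_k/T_k)^s\le e\sum_\tau Y(\tau,v).\tag{4.2}$$

From now on $\ell=\lceil\log_\Lambda(1/t)\rceil$. Take $v_j=w_je^{-2tj}$. Cut the chain at each change of $\lfloor\ln T_k\rfloor$ and at the ends of the tiles of level $\ell$. This gives $O(t)$ intervals per site. Each is made of $O(\ell)$ tiles of level at most $\ell$, on which $e^{-2tj}$ varies by a bounded factor. Therefore

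$$\langle m^q\rangle\le Ct\,\ell\max_{i\le\ell,\ a}Y_a(i).\tag{4.3}$$

Call $x_j\dots x_{j'-1}$ a *return word* if $x_j=x_{j'}$. The letter counts of the return words span a space $W$ which is invariant under the substitution. The restriction of $f_n$ to $W$ thus evolves under a fixed linear map. It either decays exponentially or stays bounded away from zero.

Suppose it decays. Let $\Pi_a$ be the prefix of $x$ before the first $a$. For an edge $e:a\to b$, the word $\mathcal S(\Pi_a)\pi_e$ is a prefix of $x$ followed by $b$. It is therefore $\Pi_b$ followed by a return word, possibly empty, so

$$f_n[e]=f_n(\Pi_b)-f_{n+1}(\Pi_a)+O(\eta^n).$$

The sum (3.1) in the first tile telescopes and $\Delta_j$ is bounded. (Criteria of this kind for bounded fluctuations are known; see Adamczewski 2004.) Equation (2.2) then gives $m_k\asymp t^{1/2}$.

Suppose it does not decay, and take $q=1$. Choose finitely many return words spanning $W$. Choose $r$ so that each of them, with its following letter, occurs in every $\mathcal S^r(a)$. Every tile of level $n+r$ then contains two tiles of level $n$ and of the same type $b$, whose initial values of $\Delta$ differ by at least $c$.

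Let $z$ and $z'$ be the corresponding values of $e^{-\Delta}$. The union of these two tiles has

$$Y^2=Y_b(n)^2\,\frac{(z+z')^2}{z^2+z'^2}\le(2-c')\,Y_b(n)^2,\qquad 0<c'<1.$$

By the Cauchy–Schwarz inequality, $Y^2$ is subadditive over disjoint sets. Hence

$$Y_a(n+r)^2\le\sum_{b'}(M^r)_{ab'}Y_{b'}(n)^2-c'Y_b(n)^2 .$$

All coefficients on the right remain non-negative. Let $V$ be the positive eigenvector of $M$. A bound $Y_{b'}(n)^2\le KV_{b'}$ for all $b'$ implies

$$Y_a(n+r)^2\le K\left(\Lambda^rV_a-c'\min V\right).$$

By iteration, $Y_a(n)\le C\Lambda^{n(1/2-2\varepsilon)}$ for some $\varepsilon>0$. Together with (4.3) and (2.4), this proves the criterion.

*For any primitive substitution and any finite range, if $\Delta_j$ is bounded then $m_k\asymp t^{1/2}$ uniformly in $k$. If it is unbounded, there is $\varepsilon>0$ such that*

$$ct\le\langle m\rangle\le Ct^{1/2+\varepsilon}.\tag{4.4}$$

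## 5. General results: marginal modulations

### 5.1. Class I

Take a power of $\mathcal S$ for which $M$ is positive. By (3.1),

$$Z_a^{(n+1)}(q)=\sum_{e:a\to b}e^{-qf_n[e]}Z_b^{(n)}(q).\tag{5.1}$$

The matrices in this recursion have entries bounded above and below. Up to constants, $Z_a^{(n)}(q)$ is therefore independent of $a$, and we drop this index. We first show that

$$p(q)=\lim_{n\to\infty}n^{-1}\log_\Lambda Z^{(n)}(q)\tag{5.2}$$

exists for all real $q$.

Replacing $f_n$ by its component on the eigenvalues of modulus one changes $Z^{(n)}$ by a bounded factor. This component follows an orbit of a minimal rotation $\mathcal R$ of a compact abelian group. Let $A_n(\xi)$ be the logarithm of the norm of the product of $n$ matrices starting at the point $\xi$. Positivity gives $A_{n+r}(\xi)=A_n(\xi)+A_r(\mathcal R^n\xi)+O(1)$, so that

$$A_n(\xi)=r^{-1}\sum_{i<n}A_r(\mathcal R^i\xi)+O(n/r+r).$$

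Unique ergodicity of $\mathcal R$ yields the limit, on letting $n\to\infty$ and then $r\to\infty$.

Thus $p(q)\ln\Lambda$ is the top Lyapunov exponent of a continuous family of strictly positive matrices over a compact space. Such an exponent depends analytically on the family (Ruelle 1979), so $p$ is analytic. When the eigenvalues of modulus one are roots of unity, we may assume $f_n\to u$. Then $\Lambda^{p(q)}$ is simply the leading eigenvalue of the matrix $\sum_{e:a\to b}e^{-qu[e]}$.

Let $k$ lie in the tile of level $\ell$ starting at $k_0$. By (3.2) applied to $f_\ell$, the $r$th following tile starts with $\Delta=\Delta_{k_0}+O(1+\ln r)$. Its contribution to $m_k^{-2}w_k/w_{k_0}$ is at most $Cr^Ce^{-cr}Z^{(\ell)}(2)$. The tile containing $k$ contributes at most $CZ^{(\ell)}(2)$, and the next one at least $cZ^{(\ell)}(2)$. Hence, *uniformly in the position of the surface,*

$$m_k\asymp e^{-(\Delta_k-\Delta_{k_0})}\,Z^{(\ell)}(2)^{-1/2}.\tag{5.3}$$

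Summing over a tile gives, for all real $q$,

$$\boxed{\ \beta(q)=1-p(q)+\frac q2\,p(2).\ }\tag{5.4}$$

For fixed $k$ and small $t$ we have $k_0=0$, and (5.3) gives the exponent $p(2)/2$ of Hermisson and Grimm (1998).

A typical surface can behave differently. The limits of the shifted sequences carry a unique invariant measure, for which $\langle\cdot\rangle$ is the expectation. We have $\beta(q)=q\beta'(0)+O(q^2)$. Apply Markov's inequality with small $q$ of either sign. The probability that $\ln m/\ln t$ differs from $\beta'(0)$ by more than a fixed amount is then at most a positive power of $t$. The Borel–Cantelli lemma along $t=2^{-n}$ and the monotonicity of $m$ in $t$ show that almost every surface has the exponent

$$\beta_{\rm typ}=\tfrac12p(2)-p'(0).\tag{5.5}$$

Since $\beta(q)$ is concave and $\beta(0)=0$, we have $\beta_{\rm typ}\ge\beta(1)$. By (4.4), both exceed $1/2$ whenever $\Delta$ is unbounded.

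### 5.2. Class II

Let $\bar g$ be the least mean of $g[e]$ over cycles. Let $\varphi(a)$ be the minimum of $\sum(g[e]-\bar g)$ over finite paths from $a$, including the empty one. Give the edge $e:a\to b$ the *cost* and the weight

$$\gamma(e)=g[e]-\bar g+\varphi(b)-\varphi(a)\ge0,\qquad \tilde u(e)=u[e]-\varphi(b).$$

Summation by parts in (3.1) gives, within a tile,

$$\Delta_j=\text{const}+\sum_{i<n}\left[i\,\gamma(e_i)+\tilde u(e_i)\right]+O(1).\tag{5.6}$$

Edges of zero cost are called *free*, the others *costly*. The free cycles are exactly those of least mean. Let $\gamma_0$ be the least positive cost, if there is one.

A *component* $\mathcal C$ is a strongly connected component of the graph of free edges which contains a cycle. Define $P_{\mathcal C}(q)$ by letting $\Lambda^{P_{\mathcal C}(q)}$ be the leading eigenvalue of the matrix

$$\sum_{e:a\to b,\ e\text{ free}}e^{-q\tilde u(e)},\qquad a,b\in\mathcal C.\tag{5.7}$$

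Let $\gamma(a,\mathcal C)$ be the least total cost of a path from $a$ to $\mathcal C$. We claim that, for $q>0$ and with the constant in (5.6) removed, $Z_a^{(n)}(q)=\Lambda^{np_a(q)+o(n)}$, where

$$p_a(q)=\max_{\mathcal C}\left[P_{\mathcal C}(q)-q\,\gamma(a,\mathcal C)/\ln\Lambda\right].\tag{5.8}$$

The lower bound follows by going to $\mathcal C$ at once along the cheapest route and staying there.

For the upper bound, note that $\sum i\gamma(e_i)$ is the sum, over all steps, of the cost paid before that step. Set aside a fraction $\varepsilon$ of it, and fix the costly edges and their levels. During a free stretch of $h$ steps, the cost already paid is at least $\gamma(a,\mathcal C)$ for every $\mathcal C$ that the stretch can visit. The stretch therefore has total weight at most $C_\varepsilon\Lambda^{h(p_a+C\varepsilon)}$. The fraction set aside bounds the sum over the choices of costly edges by $\prod_i(1+C'_\varepsilon e^{-\varepsilon q\gamma_0i})<\infty$. Letting $\varepsilon\to0$ proves (5.8).

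The exponents for $0<q\le2$ are then

$$\boxed{\ \beta(q)=1-y,\qquad y=\max_a\left[p_a(q)-\frac q2\,p_a(2)\right].\ }\tag{5.9}$$

Indeed, $\max_aY_a(n)=\Lambda^{ny+o(n)}$, so (4.3) gives the upper bound on $\langle m^q\rangle$. If $y=0$, the lower bound is (2.4).

If $y>0$, take a tile $\tau$ of the maximizing type and of level $\ell'=\lceil(1+\varepsilon)\ell\rceil$. Discard its last $\ell^3$ tiles of level $\ell$. They contribute at most $\Lambda^{\ell y+o(\ell)}$ to $Y(\tau,w)$, which is negligible. For a remaining site $k$ and $j$ beyond $\tau$, we have $j-k\ge c\ell^3/t$, and hence

$$|\Delta_j-\Delta_k|\le C\ln^2(j-k)\le t(j-k)/2.$$

These terms of (2.2) add up to less than 1, so $m_k^2\ge w_k/(2\sum_{j\in\tau}w_j)$. Thus $\langle m^q\rangle\ge c\Lambda^{-\ell'}Y(\tau,w)$, and letting $\varepsilon\to0$ proves (5.9).

## 6. General results: relevant modulations

### 6.1. Valleys and exponents

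In class III, $g(\mathcal S(a))=\theta g(a)$. Since $\theta>1$, the contraction principle gives a unique solution of

$$\theta\varphi(a)=\min_{e:a\to b}\left(g[e]+\varphi(b)\right).\tag{6.1}$$

This recursion is related to the "best strategy" construction of Bressaud *et al* (2010). We now set

$$\gamma(e)=g[e]+\varphi(b)-\theta\varphi(a)\ge0,\qquad\tilde u(e)=u[e].$$

Free edges, $\gamma_0$, components and $P_{\mathcal C}(q)$ are defined as before. Each letter has a free outgoing edge. In this section, "accessible" means accessible along free edges, and a component is accessible from itself.

Define the height $H_j=\sum_{i<j}g(x_i)+\varphi(x_j)$. In a tile $\tau$ of level $n$, telescoping gives

$$H_j=H(\tau)+\sum_{i<n}\theta^i\gamma(e_i),\qquad \Delta_j=\text{const}+H_j+\sum_{i<n}u[e_i]+O(1),\tag{6.2}$$

where $H(\tau)$ is the minimum of $H$ on $\tau$. The sites with a free path, where this minimum is reached, form the *valley* of $\tau$. Some edge is costly, since otherwise $\Delta$ would grow only logarithmically.

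For a component $\mathcal C$ define:

- $d_{\mathcal C}$, the largest $P_{\mathcal C'}(0)$ over the components $\mathcal C'$ from which $\mathcal C$ is accessible;
- $P^+_{\mathcal C}$, the largest $P_{\mathcal C'}(2)$ over the components $\mathcal C'$ accessible from $\mathcal C$;
- $y_{\mathcal C}=P_{\mathcal C}(q)-sP^+_{\mathcal C}$.

The free edges form a proper subgraph of a primitive graph, so $d_{\mathcal C}<1$. For $0<q\le2$, Hölder's inequality gives

$$y_{\mathcal C}\le(1-s)P_{\mathcal C}(0)\le(1-s)\,d_{\mathcal C}.\tag{6.3}$$

Put $\nu=1/(1-\omega)$. We shall prove that, *for $0<q\le2$ and up to powers of $\ln(1/t)$, $\langle m^q\rangle$ equals $t^{\beta(q)}$ with*

$$\boxed{\ \beta(q)=\min\Big\{1,\ \min_{\mathcal C}\big[\nu-(\nu-1)\,d_{\mathcal C}-y_{\mathcal C}\big]\Big\},\ }\tag{6.4}$$

*and that $\beta(q)=1$ for $q>2$.*

When $u=0$, as in every relevant two-letter bond problem, $P_{\mathcal C}$ does not depend on $q$. With $d=\max_{\mathcal C}P_{\mathcal C}(0)$, the dimension of the valleys, (6.4) becomes

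$$\beta(q)=\min\{1,\ \nu(1-d)+qd/2\},\tag{6.5}$$

which is (1.1) for $q=1$.

The formula involves two lengths. The drift $tj$ overtakes the fluctuations at $\xi=t^{-\nu}$, and valleys of that size occupy a fraction $\xi^{d-1}$ of the chain. Inside a valley, however, the series (2.2) is cut off at the shorter length $1/t$, so that $m\sim t^{d/2}$.

We shall use a standard consequence of the Perron–Frobenius theorem. The weighted number of free paths of length $i$ from a letter grows at the rate of the dominant accessible component, up to a polynomial factor in $i$.

### 6.2. Upper bound

Let $n$ be the largest integer such that $t|\tau|\le\gamma_0\theta^{i-1}/4$ for all tiles $\tau$ of level $i\le n$. Then $n=\nu\ell+O(1)$. Fix a tile $\tau_0$ of level $n$, and put

$$X_j=H_j+tj,\qquad F(k)=\min_{j\ge k,\ j\in\tau_0}X_j .$$

Keeping one term in (2.2) gives

$$m_k\le e^{F(k)-X_k+Cn}.\tag{6.6}$$

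The function $F$ is non-decreasing, and its total increase is $O(\theta^n)$.

Call a tile of level $i$ in $\tau_0$ *steep* if it is the last one, or if $F$ increases by at least $\gamma_0\theta^{i-1}/2$ from its first site to the first site of the next. There are $O(\theta^{n-i})$ steep tiles of level $i$.

Suppose a tile $\tau$ of level $i$ and first site $j_0$ is not steep, and the path of $k$ in $\tau$ starts with a costly edge. Then

$$X_k\ge H(\tau)+tj_0+\gamma_0\theta^{i-1},\qquad F(k)\le F(j_0)+\tfrac12\gamma_0\theta^{i-1}\le H(\tau)+tj_0+\tfrac34\gamma_0\theta^{i-1}.$$

If $i>i_0=\lceil2\log_\theta n\rceil$, equation (6.6) gives $m_k\le e^{-cn^2}$. All such sites can be discarded.

For a remaining site $k$, let $h+1$ be the lowest level above $i_0$ at which the tile containing $k$ is steep. Let $\tau$ be the tile of level $h$ containing $k$. There are $O(\theta^{n-h})$ possible $\tau$, and the path of $k$ in $\tau$ is free down to level $i_0$. Put $h'=\min(h,\ell)$, and let $\tau'$ be the tile of level $h'$ containing $k$.

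We now bound the contribution of $\tau'$. Put $v_j=w_j$ on its valley and $v_j=0$ elsewhere, and let $T_k=\sum_{j\ge k}v_j$. Associate with $k$ the last valley site $k^*$ of its tile of level $i_0$. At most $C\Lambda^{i_0}\lesssim1$ sites share the same $k^*$, and $w_k\lesssim w_{k^*}$ by (6.2). Since $t|\tau'|\le C$,

$$m_k^2\le\frac{Cw_k}{w_k+T_{k^*}-v_{k^*}}\lesssim\frac{v_{k^*}}{T_{k^*}} .$$

On the valley, $\lfloor\ln T_k\rfloor$ takes $O(n)$ values. By (4.2), the contribution of $\tau'$ to $\sum m_k^q$ is therefore $\lesssim\max Y(\tau'',v)$, the maximum being over the subtiles $\tau''$ which meet the valley.

For such a subtile, of type $b$ and level $i\le h'$, choose the component $\mathcal C$ accessible from $b$ with the largest $P_{\mathcal C}(q)$. Counting free paths gives $Y(\tau'',v)\lesssim\Lambda^{iy_{\mathcal C}}$. As $Y\ge1$ at every level, $y_{\mathcal C}\ge0$. So $\tau'$ contributes $\lesssim\Lambda^{h'y_{\mathcal C}}$ for some $\mathcal C$ accessible from its type. The number of tiles of that type reached from $\tau$ by free paths is $\lesssim\Lambda^{(h-h')d_{\mathcal C}}$. Altogether,

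$$\sum_{k\in\tau_0}m_k^q\lesssim\max_{\mathcal C,\ 0\le h\le n}\Lambda^{E(h)},\qquad E(h)=\omega(n-h)+d_{\mathcal C}(h-h')+y_{\mathcal C}h'.\tag{6.7}$$

The function $E$ is linear on $[0,\ell]$ and on $[\ell,n]$. If $y_{\mathcal C}\le\omega$, then $E(\ell)\le E(0)$. Otherwise $d_{\mathcal C}>\omega$ by (6.3), and $E(\ell)\le E(n)$. The maximum is thus $E(0)$ or $E(n)$. After division by $|\tau_0|\asymp\Lambda^n$, these give the two terms of (6.4).

### 6.3. Lower bound

By (2.4), we need only consider a component $\mathcal C$ whose bracket in (6.4) is less than 1. Then $y_{\mathcal C}>0$, so $P_{\mathcal C}(0)>0$ by (6.3). Choose a component $\mathcal C_1$ from which $\mathcal C$ is accessible, with $P_{\mathcal C_1}(0)=d_{\mathcal C}$.

Neither component is a single cycle. Hence there are letters $a\in\mathcal C_1$ and $b\in\mathcal C$, each with two free outgoing edges inside its component. Of the two, call the one with the shorter prefix the left edge.

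Let $\ell'=\ell+\lceil2\log_\Lambda\ell\rceil$, and let $N$ exceed $\nu\ell$ by a sufficiently large bounded amount. In a tile $\tau_0$ of type $a$ and level $N$, consider the valley sites $k$ whose path

1. starts with the left edge from $a$;
2. reaches a tile $\tau$ of type $b$ at level $\ell'$;
3. takes the left edge from $b$ and then remains in $\mathcal C$.

After adjusting $N$ modulo the period of $\mathcal C_1$, there are at least $c\Lambda^{d_{\mathcal C}(N-\ell')}$ such tiles $\tau$. Each $k$ is at distance at least $c\ell^2/t$ from the end of $\tau$, and at least $c\Lambda^N$ from the end of $\tau_0$.

For $j\in\tau_0$ beyond $\tau$, we have $\Delta_j\ge\Delta_k-CN$, because $k$ lies in the valley of $\tau_0$. Each such term of (2.2) is at most $e^{CN-c\ell^2}$. For $j$ beyond $\tau_0$, the choice of $N$ gives

$$|\Delta_j-\Delta_k|\le C(j-k)^\omega\le t(j-k)/2.$$

Each of these two groups of terms adds up to less than 1. Therefore

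$$m_k^2\ge \frac{w_k}{3\sum_{j\in\tau}w_j}.$$

Normalize $w$ in $\tau$ by subtracting from $\Delta$ the constant in (6.2) and $H(\tau)$. The paths whose first costly edge is $e_i$ contribute $\lesssim\Lambda^{\ell'P^+_{\mathcal C}}e^{Ci-2\gamma_0\theta^i}$ to the denominator, which is summable in $i$. The free paths contribute $\lesssim\Lambda^{\ell'P^+_{\mathcal C}}$. The selected sites of $\tau$ have $\sum w_k^s\ge c\Lambda^{\ell'P_{\mathcal C}(q)}$. It follows that

$$\langle m^q\rangle\gtrsim\Lambda^{-N+d_{\mathcal C}(N-\ell')+y_{\mathcal C}\ell'},$$

which completes the proof of (6.4).

Now let $q>2$. By (6.3) and $d_{\mathcal C}<1$, we have $\beta(q_0)=1$ for some $q_0<2$. Hölder's inequality between $q_0$ and $q$, with $\langle m^2\rangle\asymp t$, gives $\langle m^q\rangle\gtrsim t$. The reverse bound follows from $m\le1$.

### 6.4. Finite-size exponents

At $t=0$, let $m_k(L)$ be defined by the first $L$ terms of (2.2). For $0<q\le2$, and up to powers of $\ln L$,

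$$\langle m^q(L)\rangle=L^{-x_s(q)},\qquad x_s(q)=1-\max\Big\{\omega,\ \max_{\mathcal C}y_{\mathcal C}\Big\}.\tag{6.8}$$

For the upper bound, repeat section 6.2 with $t=0$ and $h'=h$, taking for $n$ the highest level at which all tiles are shorter than $L$. Then $E(h)=\omega(n-h)+y_{\mathcal C}h$.

For the lower bound, take a tile $\tau$ whose level $n$ exceeds $\log_\Lambda L$ by a large constant. If $y_{\mathcal C}>0$, give it the type $b$ and use the sites selected in step 3 of section 6.3. Their $L$ terms lie inside $\tau$, so $\sum m_k^q(L)\gtrsim L^{y_{\mathcal C}}$.

Next give it a type $a$ with $g(a)>0$, which exists because $g$ has zero mean. Let $T_k=\sum_{j\ge k,\,j\in\tau}w_j$. Before the last $L$ sites,

$$m_k^q(L)\ge m_k^2(L)\ge1-T_{k+1}/T_k\ge c\ln(T_k/T_{k+1}).$$

The sum over these sites telescopes to at least $c\,[2\theta^ng(a)-CL^\omega]\ge c'L^\omega$. This proves (6.8).

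## 7. Period-doubling, Thue–Morse and other marginal sequences

In a two-letter site problem, $\delta_k$ is the sum of a function of $x_k$, a telescoping term, and $\kappa$ times the indicator of $x_k\ne x_{k+1}$, where

$$\kappa=\frac12\ln\frac{\lambda_{AB}\lambda_{BA}}{\lambda_{AA}\lambda_{BB}} .$$

The telescoping term changes $m_k$ only by bounded factors and can be dropped.

In the period-doubling bond problem, $\mathcal S(A)=BB$ and $\mathcal S(B)=BA$. Here $f(B)=\alpha=\frac13\ln(\lambda_B/\lambda_A)$ and $f_n=(-1)^nf$. Equation (5.1) gives

$$p(q)=\log_2\left[2\cosh(q\alpha/2)\right].\tag{7.1}$$

In the site problem the pair $AA$ is absent, so the same formula holds with $\alpha=\frac13\ln[\lambda_{BB}^2/(\lambda_{AB}\lambda_{BA})]$.

For the Thue–Morse sequence, centred functions of one letter have bounded sums, and the indicator of $x_k\ne x_{k+1}$ is the period-doubling sequence. Hence (7.1) holds for the site problem with $\alpha=\kappa/3$.

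The value $p(2)/2$ reproduces equations (7.7), (7.13) and (8.17) of TBB. Since $p'(0)=0$, their exponents also hold for almost every surface. The mean has a different exponent:

$$\beta(1)=\tfrac12+\tfrac12\log_2\left[1+\tanh^2(\alpha/2)\right].\tag{7.2}$$

The bond and site problems can differ sharply even when both have $\omega=0$. Take

$$\mathcal S(A)=ABABA,\qquad\mathcal S(B)=BAABB,$$

with eigenvalues 5 and 1. The bond problem is in class I, and $\beta(1)\to1/2$ as the modulation becomes weak.

Let $\chi(A)=1$ and $\chi(B)=-1$, and let $\psi$ be the indicator of $x_k\ne x_{k+1}$ minus its mean $3/4$. The substitution fixes $\chi$ and maps $\psi$ to $\psi+\chi$. The site problem with $\kappa\ne0$ is therefore in class II, with $g=\kappa\chi$.

The values of $\chi[e]$ are $0,1,0,1,0$ along $\mathcal S(A)$ and $0,-1,0,1,0$ along $\mathcal S(B)$. For $\kappa<0$, the only cycle of least mean is the loop at the fourth letter of $\mathcal S(B)$. Then $p_a(q)$ is proportional to $q$, and (5.9) gives $\beta(1)=1$, however small $|\kappa|$ is.

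## 8. Rudin–Shapiro and other relevant sequences

The square of the Rudin–Shapiro substitution maps $A,B,C,D$ to $ABAC$, $ABDB$, $DCAC$, $DCDB$. The modulation is $f=g=\alpha(1,1,-1,-1)$, with $\Lambda=4$ and $\theta=2$. By symmetry we may take $\alpha>0$.

The solution of (6.1) is $\varphi=\alpha(0,0,-1,-2)$. The components are one loop at $A$, one loop at $D$ and two loops at $C$, so $d=1/2$. Equations (6.5) and (6.8) give

$$\beta(q)=1\quad(q>0),\qquad x_s(1)=1/2 .\tag{8.1}$$

The second value agrees with Iglói *et al* (1998a), who also noticed the fractal set of returns to the minimum. The first excludes $\beta_s=2/3$.

Consider next, for integers $K\ge1$ and $\theta\ge2$,

$$\mathcal S(A)=(AB)^KA^\theta,\qquad\mathcal S(B)=(BA)^KB^\theta,\qquad\Lambda=2K+\theta .\tag{8.2}$$

Unlike pairs have density $2K/(\Lambda-1)$, and their centred indicator $\psi$ is fixed by the substitution. We have $g=\alpha\chi$ and $u=\kappa\psi$. We assume $\alpha\ne0$ and, by symmetry, $\alpha>0$.

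Equation (6.1) gives $\varphi(A)=0$ and $\varphi(B)=-\alpha$. From $B$, only the last edge is free, and it has $u[e]=0$. From $A$, the free edges back to $A$ are those with prefixes $(AB)^j$, $0\le j\le K$. They have

$$u[e]=j\zeta,\qquad\zeta=\frac{2\kappa(\theta-1)}{\Lambda-1}.$$

On the pair alphabet these edges form one component, whose matrix has identical rows. Thus $d=\log_\Lambda(K+1)$ and $\Lambda^{P(q)}=\sum_{j=0}^Ke^{-qj\zeta}$. The other components are loops of zero weight, so $P^+=P(2)$. Equation (6.4) gives

$$\beta(1)=\min\left\{1,\ \nu-(\nu-1)d-\frac12\log_\Lambda\frac{\tanh[(K+1)\zeta/2]}{\tanh(\zeta/2)}\right\}.\tag{8.3}$$

The bond problem is the limit $\zeta\to0$. This family has four consequences.

(i) *The relation $x_s=1-\omega$ fails.* In the bond problem with $K=4$ and $\theta=2$, equation (6.8) gives $x_s(1)=1-\frac12\log_{10}5\approx0.651$, whereas $1-\omega\approx0.699$.

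(ii) *The scaling law $\beta_s=\nu x_s$ fails.* In the bond problem with $K=6$ and $\theta=4$, we have $\omega=1/2$, $\nu=2$ and $x_s(1)=1/2$. However, $\beta(1)=2-\frac32\log_{16}7\approx0.947$.

(iii) *The substitution matrix does not determine the exponent.* The rule $A\to A^{10}B^6$, $B\to B^{10}A^6$ has the same matrix as the example in (ii). Its potential is $\varphi=(0,-3\alpha)$ and its only free edges are two separate loops. Hence $d=0$ and $\beta(1)=1$.

(iv) *A relevant site problem can have a continuously varying exponent.* Whenever the bond exponent is below 1, the exponent (8.3) increases continuously with $|\kappa|$ until it reaches 1. The bond exponent does not depend on the couplings.

Finally, let $\Lambda\to\infty$ in the bond problem at any fixed rational $\omega\in(0,1)$. Then $d\to1$ and $\beta(1)\to1/2$. The number $\varepsilon$ in (4.4) therefore has no positive lower bound depending on $\omega$ alone.

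## 9. Conclusion

For every primitive substitution and every finite-range rule for the couplings, unbounded fluctuations weaken the singularity of the mean surface magnetization by a strict power of $t$. Bounded fluctuations leave the exponent $1/2$ unchanged at every surface. Equations (5.4), (5.9) and (6.4) give the exact exponents of the moments $0<q\le2$ for all two-letter bond and site problems. They also cover the substitutions on more letters that fall in classes I–III.

When $|\Lambda_2|\ge1$, TBB showed that the bond and site problems have the same wandering exponent. Their surface behaviour may nevertheless differ. The pair eigenvalue can form a Jordan block with $\Lambda_2$, or it can act as a marginal perturbation inside the valleys of a relevant modulation.

With three or more letters, some substitutions lie outside the three classes, for instance those with expanding eigenvalues of different moduli or with irrational phases. For these we have proved the criterion (4.4) and the bounds (2.4), but we have not determined the exponents.
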